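# The Sharp Regularity Threshold for a General Family of Regularized Navier-Stokes Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holst, Lunasin and Tsogtgerel introduced a three-parameter family of regularized Navier-Stokes models, in which the filter acting on the advecting velocity is specified only by its mapping properties. On the torus $\mathbb T^n$, $n\ge2$, we determine exactly which nonnegative parameters guarantee global regularity for every such filter. For the advective nonlinearity the condition is $4\theta+4\theta_1+2\theta_2\ge n+2$. For the rotational nonlinearity one further explicit condition is needed. The main contribution is necessity: at every remaining parameter value we construct a self-adjoint filter and smooth initial data for which the unforced equation has no global smooth solution. The dissipation, the pressure, the second filter and the bilinear structure are the standard ones.

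## 1. Introduction

The $\alpha$-models of turbulence weaken the Navier-Stokes nonlinearity by filtering one or both of its arguments. Examples are the Leray-$\alpha$, modified Leray-$\alpha$, simplified Bardina, Voigt and Navier-Stokes-$\alpha$ models. Holst, Lunasin and Tsogtgerel [7] placed them in a single family, which on $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$ reads
$$\partial_tu+Au+PF(Mu,Nu)=f,\qquad u(0)=u_0. \tag{1.1}$$
Here $P$ is the Leray projector, and
$$F(w,v)=\begin{cases}(w\cdot\nabla)v,&\chi=0,\\ (v\cdot\nabla)w-(\nabla w)^Tv,&\chi=1,\end{cases}$$
so that $PF$ is the map $\bar B_1$ or $\bar B_2$ of [7]. We take
$$A=\nu(-\Delta)^\theta,\qquad N=(I-\alpha^2\Delta)^{-\theta_2},$$
with $\alpha,\nu>0$. The value $\nu=0$ is allowed when $\theta=0$. Let $V^s$ be the space of divergence-free fields in $H^s$. We call a linear operator $M$ *admissible* if $M:V^s\to V^{s+2\theta_1}$ is bounded for every real $s$. This is the hypothesis placed on $M$ in [7].

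The well-posedness theory of [7] gives global regularity when $4\theta+4\theta_1+2\theta_2>n+2$. It covers a bounded range of Sobolev exponents and needs side conditions, such as $\theta+2\theta_2\ge1$ for $\chi=0$ and $\theta+2\theta_1\ge1$ for $\chi=1$. Several subfamilies have since been treated more sharply. Ali [2] reached the critical line for $n=3$, $\theta=1$. Barbato, Morandin and Romito [3] went logarithmically beyond it for $\theta_2=\chi=0$. Brzeźniak, Larios and Safarik [4] treated the three-dimensional Euler-Voigt equations with $\theta_1=\theta_2>5/6$.

In the negative direction, Tao [13] obtained blow-up for an averaged Navier-Stokes equation, and Coiculescu [5] carried this out for all $0<\theta<5/4$. Their nonlinearities are not of the form in (1.1). Blow-up is also known for a Fourier-restricted model with weak dissipation [10], and for Euler equations with a modified Biot-Savart law [14]. For the three-dimensional Navier-Stokes equations themselves, blow-up with a smooth force is the subject of [11, 9]. Unforced Euler blow-up is the subject of [12], and an unforced Navier-Stokes result announced by Alpöge and Buckmaster is reported in [15]. These last results concern individual points of the parameter space of (1.1).

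Our goal is to classify all nonnegative parameters.

**Theorem 1.1.** *Let $n\ge2$ and $\theta,\theta_1,\theta_2\ge0$, and consider the following conditions.*

- *i) $4\theta+4\theta_1+2\theta_2\ge n+2$;*
- *ii) $\chi=0$, or $\theta_1\ge\frac12$, or $\theta+\theta_1>\frac12$.*

*a) If i) and ii) hold, then (1.1) has a unique global smooth solution for every admissible $M$ and all smooth $u_0$ and $f$.*

*b) If ii) holds and i) fails, then smooth solutions exist locally and are unique. However, there are a self-adjoint admissible $M$ and a smooth $u_0$ for which the solution with $f=0$ has finite lifespan.*

*c) If ii) fails, then there are a self-adjoint admissible $M$ and a smooth $u_0$ for which (1.1) with $f=0$ has no smooth solution on any time interval.*

Table 1 lists some special cases.

*Table 1. Necessary and sufficient conditions for global regularity for all admissible $M$, with $n=3$.*

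| Model type | $(\theta,\theta_1,\theta_2)$ | $\chi$ | Condition |
|---|---|---|---|
| Hyperdissipative NSE | $(\theta,0,0)$ | 0 | $\theta\ge5/4$ |
| Leray-$\alpha$ | $(1,\theta_1,0)$ | 0 | $\theta_1\ge1/4$ |
| Inviscid Leray-$\alpha$ | $(0,\theta_1,0)$ | 0 | $\theta_1\ge5/4$ |
| Modified Leray-$\alpha$ | $(1,0,\theta_2)$ | 0 | $\theta_2\ge1/2$ |
| Simplified Bardina | $(1,\theta_1,\theta_1)$ | 0 | $\theta_1\ge1/6$ |
| Euler-Voigt | $(0,\theta_1,\theta_1)$ | 0 | $\theta_1\ge5/6$ |
| NS-$\alpha$-like | $(\theta,0,\theta_2)$ | 1 | $4\theta+2\theta_2\ge5$ and $\theta>1/2$ |

Part a) uses standard dyadic estimates, and part c) is elementary. The main result is b). Its filter is neither positive nor translation invariant, and we do not claim blow-up for $M=(I-\alpha^2\Delta)^{-\theta_1}$. For that filter b) is false in general, as the two-dimensional Euler equations show.

To prove b), we first regard the drift $w=Mu$ as a control, a viewpoint also taken in [8]. Stirring two disjoint regions of very different sizes moves a fixed fraction of the energy from one to the other. We generate this motion by group commutators, a standard device of geometric control; see [1] for related methods in fluids. Repeating the transfer produces a cascade. We then use the strain left at one scale to generate polynomial time signals for the next, and a fixed point argument makes $w$ a linear function of $u$. The idea of a cascade regulated by timing components is due to Tao [13], and the idea of designing a linear operator to produce blow-up appears in [14].

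The paper is organized as follows. Notation is fixed in §2, and parts a) and c) are proved in §3. We construct one energy transfer in §4, iterate it in §5, and construct $M$ in §6. Some Fourier estimates are collected in Appendix A.

## 2. Notation and preliminary material

We write $\|\cdot\|_s$ for the norm of $V^s$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Fields may have nonzero mean; this is used only in §3.3. A solution is *smooth* if it is $C^1$ in time with values in every $V^s$. The standard basis of $\mathbb R^n$ is $(\mathbf e_j)$, superscripts denote components, and $\langle\tau\rangle=1+|\tau|$. Put
$$d=\tfrac n2+1-\theta_2,\qquad\kappa=d-2\theta_1,\qquad r=\chi\max\{1-2\theta_1,0\}.$$
Then i) says that $\kappa\le2\theta$, and ii) says that $r=0$ or $r<2\theta$.

Let $\bar b(w,v,v')=\int F(w,v)\cdot v'$. For divergence-free fields and either value of $\chi$,
$$\bar b(w,v,v')=-\bar b(w,v',v),\qquad PF(w,w)=P\operatorname{div}(w\otimes w). \tag{2.1}$$
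If $w$ is supported in an open set $O$, then (2.1) and the Leibniz rule give
$$\Big|\sum_{i\le m}\int\nabla^iF(w,v)\cdot\nabla^iv\Big|\lesssim\|w\|_{C^{m+1}}\|v\|^2_{H^m(O)}. \tag{2.2}$$
Consequently, for a given drift $w$ that is continuous in time and smooth in space, the linear problem
$$\partial_tu+Au+PF(w,Nu)=0 \tag{2.3}$$
has a unique smooth solution for smooth data. This solution depends continuously on $w$.

We write $\mathcal D(O)$ for the odd, divergence-free fields in $C_c^\infty(O)$, and $\mathcal D=\mathcal D(\mathbb R^n)$. A *$\rho$-needle at $x$* is a field $\phi\in\mathcal D$, supported within distance $\rho$ of $\pm x$, such that
$$\|\phi\|_{L^2}=1,\qquad\big\|\phi\otimes\phi-|\phi|^2\mathbf e_1\otimes\mathbf e_1\big\|_{L^1}\le\rho.$$
Needles exist in $\Delta^{m_0}\mathcal D(O)$ for every $m_0$ and every nonempty symmetric open set $O$ within distance $\rho$ of $\pm x$. Indeed, normalize $\Delta^{m_0}(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, where $\psi$ is an even cutoff times $\cos\omega x_2$ and $\omega$ is large.

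## 3. Well-posedness results

In this section $|u|_s=\|u\|_{s-\theta_2}$.

### 3.1. Existence and regularity

**Theorem 3.1.** *Let ii) hold, let $M$ be admissible, and let $u_0$ and $f$ be smooth.*

*a) Problem (1.1) has a local smooth solution.*

*b) If i) also holds, the solution is global. For every $s>0$, its norm in $L^\infty(0,T;V^{s-\theta_2})\cap L^2(0,T;V^{s+\theta-\theta_2})$ is bounded in terms of $T$, $|u_0|_s$ and $\int_0^T|f|^2_{s-\theta}$.*

*Proof.* It suffices to prove a priori estimates for the Fourier-Galerkin approximations. Pairing with $Nu$ bounds $\sup|u|_0^2+\int|u|_\theta^2$.

Let $\Lambda=(I-\Delta)^{1/2}$, $w=Mu$ and $v=Nu$. Pairing with $\Lambda^{2s}v$ gives
$$\frac d{dt}\langle u,\Lambda^{2s}Nu\rangle+c|u|^2_{s+\theta}\lesssim|u|_s^2+|f|^2_{s-\theta}+|\mathcal I|,$$
where $\mathcal I=\bar b(w,v,\Lambda^{2s}v)-\bar b(w,\Lambda^{2s}v,v)$. Denote the frequency of $w$ by $\eta$ and the other two frequencies by $\xi,\zeta$. Since $w$ is divergence-free, the symbol of $\mathcal I$ is bounded by a multiple of
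$$\big(\min\{|\xi|,|\zeta|\}+\chi|\eta|\big)\,\big|(1+|\xi|^2)^s-(1+|\zeta|^2)^s\big|.$$

Decompose into dyadic shells $\lambda\ge1$, and put
$$c_\lambda=\sum_{\lambda/8\le\lambda'\le8\lambda}\big(\|u_{\lambda'}\|_{-\theta_2}+\|w_{\lambda'}\|_{2\theta_1-\theta_2}\big).$$
Admissibility gives $\sum\lambda^{2\sigma}c_\lambda^2\lesssim|u|_\sigma^2$ for all $\sigma$.

Consider an interaction with lowest frequency $\mu$ and highest frequency $\lambda$. The Cauchy-Schwarz inequality in the lowest shell costs a factor $\mu^{n/2}$. If $w$ has the lowest frequency, the symbol is $O(\mu\lambda^{2s})$, and the contribution is at most $C\mu^\kappa(\mu/\lambda)^{2\theta_2}\lambda^{2s}c_\mu c_\lambda^2$. Otherwise the contribution is at most $C(\mu+\chi\lambda)\mu^{n/2-\theta_2}\lambda^{2s-2\theta_1}c_\mu c_\lambda^2$. Therefore
$$|\mathcal I|\lesssim\sum_{\mu\le\lambda}\mu^{\kappa-r}\lambda^{2s+r}c_\mu c_\lambda^2. \tag{3.1}$$

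In particular, $|\mathcal I|\lesssim|u|_{s_0}|u|^2_{s+r/2}$ with $s_0=n/2+2$. By ii), interpolation and Young's inequality, this is at most $\varepsilon|u|^2_{s+\theta}+C(1+|u|_{s_0})^C|u|_s^2$. Taking first $s=s_0$ and then $s>s_0$ proves a).

Now let $\kappa\le2\theta$. If $\theta>0$, put $\delta=\theta-r/2\in(0,\theta]$. Then (3.1) gives
$$|\mathcal I|\lesssim|u|_\delta|u|^2_{s+\theta-\delta/2}\le\varepsilon|u|^2_{s+\theta}+C|u|_0^{2\theta/\delta-2}|u|_\theta^2|u|_s^2.$$
If $\theta=0$, then $r=0$ and $\kappa\le0$, so
$$|\mathcal I|\lesssim|u|_s^2\sum_\mu c_\mu\lesssim(1+|u|_0)|u|_s^2\log(2+|u|_s).$$
In both cases Grönwall's inequality proves b). ∎

### 3.2. Uniqueness and stability

**Theorem 3.2.** *Let ii) hold. Let $u$ and $u'$ be smooth solutions on $[0,T]$ with the same data and with admissible filters $M$ and $M'$. Then*
$$\sup_{[0,T]}|u'-u|_0\le C\|M'-M\|.$$
*The operator norm is taken from $V^{r/2-\theta_2}$ to $V^{r/2-\theta_2+2\theta_1}$, and $C$ depends only on $u$, $T$ and an upper bound for $\|M'\|$.*

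*Proof.* Pair the equation for $z=u'-u$ with $Nz$. By (2.1), the only nonlinear term that remains is $\bar b(M'z+(M'-M)u,Nu,Nz)$. Since $u$ is smooth and $\chi\le2\theta_1+r$, this term is bounded by $C(|z|_{r/2}+\|M'-M\|)|z|_{r/2}$. Now use ii), interpolation and Grönwall's inequality. ∎

Theorems 3.1 and 3.2 prove Theorem 1.1 a) and the first assertion of b).

### 3.3. Nonexistence

*Proof of Theorem 1.1 c).* Here $\chi=1$, $r=1-2\theta_1>0$ and $r\ge2\theta$. For $k\ge1$, let $M$ interchange $\mathbf e_2\sin kx_1$ and $\mathbf e_2\cos kx_1$ and multiply them by $k^{-2\theta_1}$. Let $M$ vanish on the orthogonal complement of these fields. Take
$$u_0=(\nu+2)\mathbf e_1+\sum_{k\ge1}\exp(-k^{r/2})\,\mathbf e_2\sin kx_1.$$
Suppose that $u$ is a smooth solution. Then $Mu$ is a shear flow, so uniqueness for (2.3) gives $u=c(t)\mathbf e_1+U(t,x_1)\mathbf e_2$. The sine coefficients of $U$ satisfy $\dot U_k=(ck^r-\nu k^{2\theta})U_k$. For small $t>0$ we have $c\ge\nu+1$ on $[0,t]$. Hence $U_k(t)\ge\exp(tk^r-k^{r/2})$, which is unbounded in $k$. This is a contradiction. ∎

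## 4. Energy transfer between two scales

From now on ii) holds and i) fails, so that $0\le2\theta<\kappa\le d$. After absorbing a constant into $M$, we may assume $N=(\alpha^{-2}-\Delta)^{-\theta_2}$.

This section treats the inviscid small-scale limit of (2.3). Let $H$ be the completion of $\mathcal D$ in the norm $\|v\|=\|(-\Delta)^{\theta_2/2}v\|_{L^2(\mathbb R^n)}$, with inner product $(\cdot,\cdot)$. Since the fields are odd and $d>0$, the space $H$ embeds in $L^2_{\rm loc}$. For odd $g\in C_c^\infty$ and a large number $R$, put
$$Jg=(-\Delta)^{-\theta_2}Pg,\qquad(Sv)(x)=R^{d-1}v(Rx).$$
Then $(Jg,v)=\int g\cdot v$, and $S$ is orthogonal on $H$.

For $b\in\mathcal D$ let $T(b)v=JF(b,v)$. By (2.1), (2.2) and Fourier truncation, $T(b)$ generates an orthogonal group on $H$. This group preserves the fields all of whose derivatives lie in $\dot H^{\theta_2}$.

Let $\Phi$ be the inverse Fourier transform of $|\xi|^{-2\theta_2-2}\xi_1^2(|\xi|^2-\xi_1^2)$. It is even, homogeneous of degree $-2d$, and smooth away from the origin. Its symbol is not a polynomial, so $\Phi(x_0)\ne0$ for some unit vector $x_0$. Set
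$$B=B(x_0,\tfrac14),\qquad\Omega=B\cup(-B),\qquad\Omega'=\{\tfrac14<|x|<2\},\qquad q=x_0/2.$$

Let $H'$ be the closure of $\{Jg:g\in C_c^\infty(\Omega')\text{ odd}\}$. Let $E\subset H'$ be the closed span of the fields $T(b)v$ with $b\in\mathcal D(\Omega)$ and $v\in\mathcal D$, and let $\Pi_E$ be the orthogonal projector onto $E$. Finally, let $\mathcal G$ be the group generated by the operators $\exp T(b)$ with $b\in\mathcal D(\Omega)$. Its space of fixed vectors is $E^\perp$.

Constants denoted by $C_0$, and those implicit in $O_0(\cdot)$, are independent of $R$ and of the parameter $\delta$ below.

### 4.1. Weak coupling

**Lemma 4.1.** *a) For $v,v'\in H'$, $j\ne0$ and any fixed $m$,*
$$\|S^jv\|_{C^m(\Omega')}\le C_0R^{-d|j|}\|v\|,\qquad|(S^jv,v')|\le C_0R^{-d|j|}\|v\|\|v'\|.$$
*Moreover, $|\nabla v(q)|\le C_0\|v\|$ for $v\in E$.*

*b) As $R\to\infty$, the operator $R^d\Pi_ES\Pi_E$ converges in norm to an operator $\Gamma$ of finite rank.*

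*c) There is a unit vector $e=Jg_*\in E$, with $g_*\in C_c^\infty(\Omega)$ odd, such that $(e,\Gamma e)\ne0$ and $\gamma_0:=-\partial_1e^1(q)>0$.*

*Proof.* Let $O$ be $\Omega$ or $\Omega'$. Let $V$ be an odd, divergence-free distribution on $\mathbb R^n$ that is smooth on a neighborhood $O'$ of $\bar O$. Its fluxes through spheres in $O'$ vanish. So a cutoff and the Bogovskii correction [6, Chapter III] extend $V|_O$ to an element of $\mathcal D(O')$, with bounds. For $g$ supported in $O$ and a fixed large $m'$, it follows that
$$\Big|\int V\cdot g\Big|\le C_0\|V\|_{C^{m'}(O')}\|Jg\|. \tag{4.1}$$

The kernel of $J$ is
$$k(x,y)=(2\pi)^{-n}\int|\xi|^{-2\theta_2}P_\xi\sin(\xi\cdot x)\sin(\xi\cdot y)\,d\xi,$$
where $P_\xi$ is the symbol of $P$. It is smooth for $x\ne\pm y$, and it is odd and divergence-free in each variable. With $\mu=R^{|j|}$, the kernel of $S^jJ$ is $\mu^{1-d}k(x,y/\mu)$ for $j>0$ and $\mu^{1-d}k(x/\mu,y)$ for $j<0$. By oddness, this kernel and all its derivatives are $O_0(\mu^{-d})$ near $\bar\Omega'\times\bar\Omega'$.

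Apply (4.1) first to the $x$-derivatives of this kernel and then to $V=S^jv$. This gives the two displayed bounds. The same argument bounds every derivative of $v\in E$ near $q$ and near $0$ by $C_0\|v\|$.

Consequently $R^dS^{-1}v(x)=Rv(x/R)$ converges to $\nabla v(0)x$ in $C^{m'}(B(0,3))$, uniformly on the unit ball of $E$. By (4.1), part b) holds with
$$(v,\Gamma Jg)=\int\nabla v(0)x\cdot g(x)\,dx,\qquad v,Jg\in E.$$

For c), let $\phi$ be a $\rho$-needle at $x_0$. The field $\tilde e=J\operatorname{div}(\phi\otimes\phi)$ lies in $E$ by (2.1). As $\rho\to0$, for $x\ne\pm x_0$ its gradient stays bounded, and
$$-\partial_1\tilde e^1(x)\to\tfrac12\big(\Phi(x-x_0)+\Phi(x+x_0)\big).$$
By homogeneity the limit at $q$ is nonzero. Also $(\tilde e,\Gamma\tilde e)=-\nabla\tilde e(0):\int\phi\otimes\phi\to\Phi(x_0)$. Take $\rho$ small and $e=\pm\tilde e/\|\tilde e\|$. ∎

### 4.2. Irreducibility

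**Lemma 4.2.** *The span $\mathcal A$ of $\{U-I:U\in\mathcal G\}$ is strongly dense in the bounded operators on $E$.*

*Proof.* The span is a $*$-algebra with no common null vector in $E$. By von Neumann's theorem, it is strongly dense in its bicommutant. It therefore suffices to show that a bounded operator $Q$ on $E$ that commutes with $\mathcal G$ is scalar. Extend $Q$ by zero on $E^\perp$.

Define
$$\mathcal C(v,v')=\begin{cases}\sum_k\mathrm dv^k\wedge\mathrm dv'^k,&\chi=0,\\ \operatorname{curl}(v\cdot\nabla v'-v'\cdot\nabla v),&\chi=1.\end{cases}$$
Integration by parts shows that $\bar b(b,v,v')=0$ for all $b\in\mathcal D(\Omega)$ exactly when $\mathcal C(v,v')=0$ in $B$. Differentiating the commutation relation thus gives
$$\mathcal C(Qv,v')=\mathcal C(v,Q^*v')\quad\text{in }B,\qquad v,v'\in\mathcal D, \tag{4.2}$$
in the sense of distributions. On $B$, the fields $v$ and $v'$ may agree with any smooth divergence-free fields on $\mathbb R^n$. We claim that there is a constant $c$ such that $Qv-cv$ is real analytic in $B$ for every $v\in\mathcal D$.

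*The case $\chi=1$.* Take $v'=\mathbf e_j$ on $B$, and put $f_j=Q^*v'$. Then $-\partial_j\operatorname{curl}Qv=\mathcal C(v,f_j)$, so $\partial_k\mathcal C(v,f_j)$ is symmetric in $j$ and $k$. Insert $v=a\exp(i\lambda\xi\cdot x)$ with $a\perp\xi$. The coefficient of $\lambda^3$ gives $\xi_k(f_j\cdot\xi)=\xi_j(f_k\cdot\xi)$ for all $\xi$. Hence $f_j=c\,\mathbf e_j$ for a scalar distribution $c$, which is constant because $\operatorname{div}f_j=0$. Thus $Qv-cv$ has constant curl and zero divergence, and so it is harmonic.

*The case $\chi=0$.* Take $v'=(\xi\cdot x)a$, with $a,\xi$ orthonormal, and evaluate the two-forms in (4.2) on $(a,\xi)$. The left side is $\partial_a(a\cdot Qv)$. Hence
$$\operatorname{Sym}\nabla Qv=\mathcal Q(\nabla v),$$
where $\mathcal Q$ is a linear map, with distribution coefficients, from traceless matrices to traceless symmetric matrices.

Every symmetric gradient $Z$ satisfies
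$$\partial_\xi^2Z_{\eta\eta}+\partial_\eta^2Z_{\xi\xi}=2\partial_\xi\partial_\eta Z_{\xi\eta}.$$
Shear flows $v$ give $Z=h(\xi\cdot x)\mathcal Q(a\xi^T)$, with $h$ arbitrary. The coefficients of $h''$ and $h'$ then yield
$$\mathcal Q(a\xi^T)_{\eta\eta}=0,\qquad\partial_\eta\mathcal Q(a\xi^T)_{\xi\eta}=0\qquad\text{whenever }\xi\perp a,\eta. \tag{4.3}$$

We use the first identity after pairing with a test function. The matrices $a\xi^T$ in it span the traceless matrices that annihilate $\eta$. So $\mathcal Q(X)_{\eta\eta}=y(\eta)\cdot X\eta$ for some vector $y(\eta)$, continuous for $\eta\ne0$. Taking $X=\mathbf e_k\mathbf e_j^T$ with $j\ne k$, we see that $y^k(\eta)\eta_j$ is a quadratic form vanishing on $\{\eta_j=0\}$. Hence $y(\eta)=Y\eta$ for a matrix $Y$, and $\mathcal Q(X)=\operatorname{Sym}(Y^TX)$. This is traceless for all traceless $X$, so $Y$ is scalar.

Thus $\mathcal Q=c\operatorname{Sym}$ for a distribution $c$. The second identity in (4.3), with $\eta=a$, shows that $c$ is constant. So $Qv-cv$ is an infinitesimal rigid motion in $B$, and the claim is proved.

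Suppose now that $v$ vanishes on a ball inside $B$. By (4.2), $\mathcal C(Qv-cv,v')$ vanishes on that ball. For polynomial $v'$ it then vanishes on $B$, by analyticity. It therefore vanishes for all $v'$, since its value at a point depends only on a finite jet of $v'$. Thus $Qv-cv\in E^\perp$. By cutting off a potential, we can write every $v\in\mathcal D$ as a sum of two fields that each vanish on some ball inside $B$. Hence $Q=c$ on $E$. ∎

### 4.3. The transfer operator

For $x,y\in H$ write $(x\otimes y)z=(y,z)x$, and put $X=Se\otimes e-e\otimes Se$.

**Theorem 4.3.** *Let $\delta>0$. For every sufficiently large $R$ there is a finite product $U$ of operators*
$$S^{\epsilon_\iota}\exp(-T(b_\iota))S^{-\epsilon_\iota},\qquad b_\iota\in\mathcal D(\Omega),\quad\epsilon_\iota\in\{0,1\},$$
*such that $\|U-\exp(\frac\pi4X)\|\le\delta$.*

**Remark 4.4.** The approximation holds in operator norm. This is what prevents errors in the profile from accumulating along the cascade.

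*Proof of Theorem 4.3.* Let $U_1\in\mathcal G$ and $U_2\in S\mathcal GS^{-1}$. By Lemma 4.1 a), the product of the projectors onto $E$ and $SE$ has norm $O(R^{-d})$. We have
$$U_1U_2U_1^{-1}U_2^{-1}=I+\big[(U_1-I)(U_2-I)-(U_2-I)(U_1-I)\big]U_1^{-1}U_2^{-1}.$$
Terms that pass twice between $E$ and $SE$ are $O(R^{-2d})$. So the commutator equals
$$I+(U_2-I)(U_1-I)^*-(U_1-I)(U_2-I)^*+O(R^{-2d}). \tag{4.4}$$

Let $\delta'>0$. Since $\Gamma$ has finite rank, Lemma 4.2 provides $G\in\mathcal A$ with
$$\|G\Gamma G^*-(e,\Gamma e)\,e\otimes e\|<\delta'|(e,\Gamma e)|.$$
We may take $G=p^{-1}\sum n_i(U_i-I)$, with integers $p,n_i$ and with $U_i\in\mathcal G$, all independent of $R$.

Raise the commutator of $U_i$ and $SU_lS^{-1}$ to the power $n_in_l$, and multiply over all pairs $(i,l)$. Put $G'=SGS^{-1}$ and $h=p^2(e,\Gamma e)R^{-d}$. By (4.4) and Lemma 4.1 b), for large $R$ the product is
$$W=I+p^2(G'G^*-GG'^*)+O(R^{-2d})=\exp(hX)+O_0(\delta'|h|).$$
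Let $l$ be the integer nearest to $\pi/(4h)$. Both $W$ and $\exp(hX)$ are orthogonal, so
$$\|W^l-\exp(\tfrac\pi4X)\|\le C_0(\delta'+|h|).$$
Take $\delta'$ small and $U=W^l$. ∎

## 5. The cascade with a prescribed drift

Fix $\beta\in(2\theta,\kappa)$, and $\varsigma\in(0,1)$ with $\beta(1+\varsigma)<d$. Fix integers
$$m_0\ge3\beta,\qquad m_1=2m_0+n+3,\qquad m=m_1+n+1.$$
Choose $\phi_0\in\Delta^{m_0}\mathcal D(\Omega)$ with $(e,\phi_0)=1$. This is possible, since otherwise $\Delta^{m_0}\operatorname{curl}g_*=0$, which forces $e=0$. Then fix a small $\delta$, a sufficiently large $R$, and $U$ as in Theorem 4.3.

Let $k_0$ be a large even integer and let $K>k_0$. The index $j$ ranges over $k_0/2\le j\le K$. Put
$$\lambda_j=R^j,\qquad t_j=-\lambda_j^{-\beta},\qquad\tau_j=\lambda_j^\beta t,\qquad\omega_j(t)=\lambda_j^\beta\langle\tau_j\rangle^{-3}.$$
We work on the time interval $[t_{k_0-1},0]$. Constants $C$ may depend on $R$ and $U$. The symbol $o(1)$ denotes a quantity that tends to zero as $k_0\to\infty$. Both are uniform in $K$, $j$, $t$ and the drift, and $C$ is independent of $k_0$.

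For $g$ supported near the origin, let $g^\pm=g\pm g(\cdot-\pi\mathbf e_1)$ on $\mathbb T^n$. Define
$$D_jb=[\lambda_j^{2\theta_2-1}b(\lambda_j\cdot)]^+,\qquad\Sigma_jg=[\lambda_j^{n/2+\theta_2}g(\lambda_j\cdot)]^-.$$
The second copy serves only to make $M$ self-adjoint.

Choose smooth functions $f_\iota$ of integral one with disjoint supports in $[-1,-1+R^{-2\beta}]$, arranged in the order in which the factors of $U$ act. We consider drifts $w=\sum_jD_jw_j$, where
$$w_j=w_j^0+w_j',\qquad w_j^0=\sum_{\substack{k_0\le k<K,\ \iota\\k+\epsilon_\iota=j}}\lambda_k^\beta f_\iota(\tau_k)b_\iota,\qquad\|w_j'(t)\|_{C^{m+1}}\le\varepsilon\omega_j(t). \tag{5.1}$$
Here $w_j'$ is continuous with values in $\mathcal D(\Omega')$. Thus the $k$th transfer occupies the interval $I_k=[t_k,(1-R^{-2\beta})t_k]$.

Let $u$ solve (2.3) with initial value $u_0=\sum_{j\le k_0}P\Sigma_jg_*$. This solution is odd, and it changes sign under translation by $\pi\mathbf e_1$. Define
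$$v_j(t,x)=\lambda_j^{1-d}(Nu)(t,x/\lambda_j),\qquad\dot g_j=-F(w_j,v_j),\qquad z_j=Jg_j\in H',$$
where initially $g_j=g_*$ for $j\le k_0$ and $g_j=0$ for $j>k_0$. Duhamel's formula gives
$$u=\sum_ju_j,\qquad u_j(t)=\int_{[t_{k_0-1},t]}\exp(-(t-t')A)\,P\Sigma_j\,dg_j(t'). \tag{5.2}$$
Here the measure $dg_j$ includes the initial value as an atom.

Put $a_j=1$ for $j\le k_0$. For $j\ge k_0$, let $a_{j+1}$ be the point of $[a_j/2,a_j]$ nearest to $(z_{j+1}(t_{j+1}),e)$. These numbers depend continuously on the drift.

Finally, for $\phi\in\Delta^{m_0}\mathcal D(\Omega')$ define the linear functional
$$\ell_j(\phi)u=\tfrac12\big\langle u,P_{\ge\lambda_j/j}[\lambda_j^{d-1}\phi(\lambda_j\cdot)]^-\big\rangle,$$
where $P_{\ge\mu}$ is the projector onto frequencies $|\xi|\ge\mu$. For every real $s$,
$$|\ell_j(\phi)u|\le C_{s,\phi}\,j^{|s|}\lambda_j^{-\theta_2-s}\|u\|_s. \tag{5.3}$$

**Theorem 5.1.** *There is $\varepsilon>0$ such that the following statements hold for all large $k_0$ and all drifts satisfying (5.1).*

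*a) We have $\|v_j\|_{H^m(\Omega')}\le Ca_j\langle\tau_j\rangle^{-1-\varsigma}$ and $\|\dot g_j\|_{C^{m_1}}\le Ca_j\lambda_j^\beta\langle\tau_j\rangle^{-4-\varsigma}$.*

*b) At the final time, $\int g_j(0)\cdot\phi_0\ge a_j/2$.*

*c) Let $k_0-1\le c<K$ and $\tau=\tau_c$, and put*
$$\gamma(\tau)=-\frac{\partial_1v_c^1(t,q)}{\gamma_0a_c},\qquad s(\tau)=\int^\tau\gamma,$$
*where the integral starts at the initial time. Then $\gamma\ge\frac12$ on $[-\frac12,0]$, and $s(\tau)\le s(-\frac12)$ for $\tau\le-\frac12$.*

*d) For each fixed $\phi\in\Delta^{m_0}\mathcal D(\Omega')$,*
$$\Big|\ell_j(\phi)u-\int g_j\cdot\phi\Big|\le o(1)\,a_j\langle\tau_j\rangle^{-3}.$$

*Proof.* We write $\varepsilon'$ for quantities of the form $C\varepsilon+o(1)$. We arrange that $R^{-d}\le\delta$ and $\varepsilon'\le\delta$. We will repeatedly use the bounds $a_l\le2^{|j-l|}a_j$, $\|w_j\|_{C^{m+1}}\le C\omega_j$ and $\int\omega_j\le1$.

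*Step 1: higher norms.* Work on an initial time interval on which
$$\|z_j\|\le10a_j\quad\text{for all }j. \tag{5.4}$$
Let $Y=1+\sup_{j,t}a_j^{-1}\|v_j\|_{H^m(\Omega')}$. This number is finite, and $\|\dot g_j\|_{C^{m_1}}\le CYa_j\omega_j$.

Write $v_j=\sum_lv_{jl}$, where $v_{jl}$ is the contribution of $u_l$. In (5.2) we have
$$(t-t')\lambda_l^{2\theta}\le\lambda_l^{2\theta-\beta}|\lambda_l^\beta t'|,$$
and the atoms occur at $|\lambda_l^\beta t'|\le R^\beta$. Since $\beta>2\theta$, Lemma A.1 a) and dominated convergence give
$$\|v_{jl}-S^{l-j}z_l\|_{C^i(\Omega')}\le o(1)\,YR^{-d|j-l|}a_l, \tag{5.5}$$
with $i=m+1$ for $l\ne j$ and $i=2$ for $l=j$. By Lemma 4.1 a) and (5.4), it follows that
$$\|v_j-v_{jj}\|_{C^{m+1}(\Omega')}\le(C+o(1)Y)a_j.$$

Let $\mathcal E_j^2=\sum_{i\le m}\lambda_j^{-2i}\langle\nabla^iu_j,N\nabla^iu_j\rangle$. Lemma A.1 c) gives $\|v_{jj}\|_{H^m(\Omega')}\le C\mathcal E_j$. Since $\partial_tu_j+Au_j=-P\Sigma_jF(w_j,v_j)$, estimate (2.2) yields
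$$\frac d{dt}\mathcal E_j^2\le-4\sum_{i\le m}\int\nabla^iF(w_j,v_j)\cdot\nabla^iv_{jj}\le C\omega_j\big(\mathcal E_j+\|v_j-v_{jj}\|_{C^{m+1}(\Omega')}\big)\mathcal E_j. \tag{5.6}$$
Initially $\mathcal E_j=0$ for $j>k_0$. For $j\le k_0$ we initially have $\mathcal E_j^2=2\sum_i\int\nabla^ig_*\cdot\nabla^iv_{jj}\le C\mathcal E_j$. Grönwall's inequality now gives $Y\le C+o(1)Y$, and hence $Y\le C$.

With $Z=\sum_lS^lz_l$, estimate (5.5) becomes
$$\|v_j-S^{-j}Z\|_{C^2(\Omega')}\le o(1)\,a_j. \tag{5.7}$$

*Step 2: the transfers.* By (5.7),
$$\dot z_j=-T(w_j^0)S^{-j}Z+r_j,\qquad r_j\in H',\qquad\|r_j\|\le\varepsilon'a_j\omega_j.$$
In particular, the total variation of $z_j$ outside $I_{j-1}\cup I_j$ is at most $\varepsilon'a_j$.

Suppose inductively that $(z_k(t_k),e)=a_k$ and $\|z_k(t_k)\|\le2a_k$. This holds for $k=k_0$. Let $\Pi$ be the orthogonal projector onto $S^kH'+S^{k+1}H'$. By Lemma 4.1 a), the two summands are almost orthogonal, and
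$$\|\Pi S^jz\|\le C_0R^{-d\operatorname{dist}(j,\{k,k+1\})}\|z\|,\qquad z\in H'.$$

Let $U(t)$ be the propagator on $I_k$ of the operator $-\sum_jS^jT(w_j^0)S^{-j}$. It is orthogonal, it commutes with $\Pi$, and at the end of $I_k$ it equals $S^kUS^{-k}$. Applying $\Pi$ to Duhamel's formula for $Z$, we obtain
$$S^kz_k(t)+S^{k+1}z_{k+1}(t)=U(t)S^kz_k(t_k)+O_0(\delta)a_k,\qquad t\in I_k.$$
So $\|z_k\|$ and $\|z_{k+1}\|$ are at most $3a_k\le6a_{k+1}$ on $I_k$.

At the end of $I_k$, Theorem 4.3 and almost orthogonality give
$$z_k=z_k(t_k)+(2^{-1/2}-1)a_ke+O_0(\delta)a_k,\qquad z_{k+1}=2^{-1/2}a_ke+O_0(\delta)a_k.$$
The constants do not depend on $k$. For small $\delta$ it follows that $a_{k+1}=(z_{k+1}(t_{k+1}),e)$, and the induction continues.

This strictly improves (5.4). By continuity, (5.4) holds up to $t=0$. We have also shown the following.

- Before $t_{j-1}$, we have $\|z_j\|\le\varepsilon'a_j$.
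- At later times outside $I_{j-1}\cup I_j$, the vector $z_j/a_j$ is within $C_0\delta$ of $e$ or of $2^{-1/2}e$.

Since $\int g_j\cdot\phi_0=(z_j,\phi_0)$, this proves b).

*Step 3: decay toward the past.* The total variation of $dg_l$ in $C^{m_1}$ up to time $t$ is at most $Ca_l\langle\tau_l\rangle^{-2}$. By (5.6), $\mathcal E_l$ obeys the same bound. Moreover, $\langle\tau_j\rangle\le R^{\beta\max\{j-l,0\}}\langle\tau_l\rangle$. Lemmas A.1 a) and 4.1 a) therefore give
$$\|v_j\|_{H^m(\Omega')}\le C\sum_lR^{-d|j-l|}a_l\langle\tau_l\rangle^{-1-\varsigma}\le Ca_j\langle\tau_j\rangle^{-1-\varsigma},$$
since $\beta(1+\varsigma)<d$ and $R$ is large. This proves a).

By a), the total variation of $dg_l$ up to time $t$ is in fact $O(a_l\langle\tau_l\rangle^{-3-\varsigma})$. So (5.2) and Lemma A.1 b) bound the left side of d) by $C_\phi a_j\langle\tau_j\rangle^{-3-\varsigma}$. Dominated convergence, as in Step 1, also bounds it by $o(1)a_j$. Together these two bounds give d).

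*Step 4: the sign of the strain.* The field $z_c$ is the sum of an element of $E$ and a field $Jg'$ with $\|g'\|_{C^{m_1}}\le\varepsilon'a_c$. By (5.7), Lemma 4.1 a) and Step 2, we have $|\gamma|\le C_0$ at all times. We also have $\gamma\ge\frac12$ for $\tau\ge-R^\beta$, except on $I_{c-1}\cup I_c$.

The two exceptional intervals lie in $\{\tau<-\frac34\}$ and have total $\tau$-length at most $2R^{-\beta}$. Hence $\int_\tau^{-1/2}\gamma\ge0$ for $-R^\beta\le\tau\le-\frac12$.

Earlier times occur only if $c>k_0$. In that case $\int_{-R^\beta}^{-1/2}\gamma\ge R^\beta/4$. For $\tau<-R^\beta$, Step 2 gives
$$|\gamma(\tau)|\le\varepsilon'+C_0\sum_{i\ge1}(2R^{-d})^i\,\mathbf 1_{\{|\tau|\le R^{\beta(i+1)}\}}.$$
Combining this with a), we find
$$\int_{\tau<-R^\beta}|\gamma|\le C_0R^{2\beta-d}+\int\min\{\varepsilon',C\langle\tau\rangle^{-1-\varsigma}\}\,d\tau\le R^\beta/8$$
for $R$ large and then $\varepsilon'$ small. This proves c). ∎

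## 6. Finite-time blow-up

We now prove Theorem 1.1 b). The data $\delta$, $R$, $U$ and $\varepsilon$ are fixed. The remaining parameters will be chosen in the order
$$\varepsilon_1,\qquad p,\qquad(\rho,L),\qquad C_*,\qquad\eta,\qquad k_0,$$
all independently of $K$.

### 6.1. A convex set of drifts

Choose $\rho$-needles $\phi_1,\dots,\phi_p\in\Delta^{m_0}\mathcal D(\Omega'\setminus\bar\Omega)$ at $q$, with disjoint supports.

To obtain bounds in negative Sobolev spaces, we replace $D_jb$ by the field $\tilde D_jb=D_jb-D_{j'}b'$ of Lemma A.2. Here $j'=j-\lfloor\sqrt j\rfloor$, and $b'\in\mathcal D(\Omega)$ satisfies $\|b'\|_{C^{m+1}}\le R^{-d(j-j')}$.

Let $\mathcal W$ be the set of families of continuous functions $(h_{k,\iota},y_{k,i})$, with $k_0\le k<K$ and $1\le i\le p$, such that
$$|h_{k,\iota}-f_\iota(\tau_k)|\le\varepsilon_1\langle\tau_{k-1}\rangle^{-3},\qquad|y_{k,i}|\le C_*\langle\tau_{k-1}\rangle^{-3}.$$
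This set is closed, bounded and convex. To each of its elements we associate the drift
$$w=\sum_k\Big(\lambda_k^\beta\sum_\iota h_{k,\iota}\tilde D_{k+\epsilon_\iota}b_\iota+\eta\lambda_{k-1}^\beta\sum_iy_{k,i}\tilde D_{k-1}\phi_i\Big). \tag{6.1}$$

We have $\omega_j\le R^{\beta(j-j')}\omega_{j'}$ and $\beta<d$, and each $j'$ arises from at most two values of $j$. So the corrections contribute $o(1)\omega_{j'}$ to $w'_{j'}$. Consequently (5.1) holds if $\varepsilon_1$ is small, $\eta$ is small in terms of the earlier parameters, and $k_0$ is large.

### 6.2. Polynomial time signals

Fix an element of $\mathcal W$ and an index $k$, which we suppress. Put $c=k-1$ and $\tau=\tau_c$, and let $\gamma$ and $s$ be as in Theorem 5.1 c). Define
$$X_0=\frac{\ell_{c-L}(\phi_0)u}{\int g_{c-L}(0)\cdot\phi_0},\qquad X_i=\frac{\ell_c(\phi_i)u}{\eta\gamma_0a_c}\quad(1\le i\le p).$$
Parts a), b) and d) of Theorem 5.1 give
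$$|X_0|\le C\langle R^{-\beta L}\tau\rangle^{-3},\qquad|X_0-1|\le C\min\{1,R^{-\beta L}|\tau|\}+o(1). \tag{6.2}$$

Near the support of $\phi_i$ we have $w_c=\eta\lambda_c^\beta y_i\phi_i$. So by (2.1),
$$\frac d{d\tau}\int g_c\cdot\phi_i=\eta\gamma_0a_c\gamma_iy_i,\qquad\gamma_i=-\frac1{\gamma_0a_c}\int\phi_i\otimes\phi_i:\nabla v_c.$$
The integral $\int g_c\cdot\phi_i$ vanishes initially. Since $\nabla v_c$ is even, parts a) and d) of Theorem 5.1 give
$$X_i=\int^\tau\gamma_iy_i+\zeta_i,\qquad|\zeta_i|\le o(1)\langle\tau\rangle^{-3},\qquad|\gamma|+\rho^{-1}|\gamma_i-\gamma|\le C\langle\tau\rangle^{-1-\varsigma}. \tag{6.3}$$

Define recursively
$$Y_0=X_0,\qquad Y_i=\int^\tau\gamma_iY_{i-1}+\zeta_i. \tag{6.4}$$
Once $|\zeta_i|\le\langle\tau\rangle^{-3}$, induction gives $|Y_i|\le C_*\langle\tau\rangle^{-3}$, with a constant depending only on $p$ and $L$. This fixes $C_*$.

Put $\varepsilon_2=\rho+R^{-\beta L\varsigma/2}+o(1)$. Then $|Y_0-1|\le C\varepsilon_2\langle\tau\rangle^{\varsigma/2}$ by (6.2), and $|s|\le C\langle\tau\rangle^{-\varsigma}$ by (6.3). Comparing (6.4) with the identity $s^i/i!=\int^\tau\gamma s^{i-1}/(i-1)!$, we obtain by induction
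$$|Y_i-s^i/i!|\le C_p\,\varepsilon_2\langle\tau\rangle^{-\min\{3,(i-1/2)\varsigma\}}. \tag{6.5}$$
The exponent equals $-3$ for $i\ge i_0:=\lceil3/\varsigma\rceil+1$.

The function $f_\iota(\tau_k)=f_\iota(R^\beta\tau)$ is supported in $[-\frac14,0)$. By Theorem 5.1 c), it can be written as $\Psi_\iota(s(\tau))$ for all $\tau$, where $\Psi_\iota$ has Lipschitz constant at most $C$ and vanishes below $s(-\frac12)+\frac18$. Since $s$ is initially zero, we have $s(-\frac12)\ge0$. Therefore $\Psi_\iota(x)/x^{i_0}$ is uniformly Lipschitz on a fixed interval that contains the range of $s$.

The Bernstein polynomial of degree $p-i_0$ of this quotient approximates it within $Cp^{-1/2}$. This gives coefficients $c_{\iota,i}$ such that
$$\Big|\sum_{i=i_0}^pc_{\iota,i}\frac{s^i}{i!}-f_\iota(\tau_k)\Big|\le Cp^{-1/2}|s|^{i_0}\le Cp^{-1/2}\langle\tau\rangle^{-3}. \tag{6.6}$$
These coefficients are bounded by $C_p$ and depend continuously on the element of $\mathcal W$.

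### 6.3. Construction of the filter

Define a map on $\mathcal W$ by setting, for each $k$,
$$y_i^{\rm new}=Y_{i-1},\qquad h_\iota^{\rm new}=\sum_{i=i_0}^pc_{\iota,i}Y_i.$$
Choose $p$ large, then $\rho$ small and $L$ large. Choose $\eta$ as required in §6.1, and finally take $k_0$ large. By (6.5) and (6.6), the map sends $\mathcal W$ into itself.

The map is continuous. For fixed $K$, the solutions of (2.3) with drifts (6.1) are bounded in $C^1_tV^s$ for every $s$, so the image consists of uniformly Lipschitz functions. Schauder's theorem therefore gives a fixed point.

At the fixed point, (6.3) and (6.4) show that $X_i=Y_i$ for every $i$. Thus every coefficient in (6.1) is a time-independent linear functional of $u(t)$. Writing $u_K$ for this solution, we have
$$w=M_Ku_K.$$

The $k$th block of $M_K$ is a fixed finite list of rank-one operators $u\mapsto(\ell_j(\phi)u)\tilde D_lb$, with $|j-k|\le L+1$ and $|l-k|\le1$. Only their scalar coefficients depend on $K$. Since $a_j\ge2^{-j}$, these coefficients are $O(2^k\lambda_k^\beta)$, uniformly in $K$. By (5.3) and Lemma A.2, the norm of the block from $V^s$ to $V^{s+2\theta_1}$ is at most
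$$C_sR^{C_s\sqrt k}\,2^kR^{-(\kappa-\beta)k}.$$
We may assume that $R^{\kappa-\beta}\ge4$. Then this bound is summable in $k$, for every real $s$.

Pass to a subsequence $K\to\infty$ along which all the coefficients converge. Then $M_K\to M_\infty$ in each of these operator norms. By duality the $L^2$ adjoints converge in the same norms. Hence
$$M=M_\infty+M_\infty^*$$
is self-adjoint and admissible.

The fields in the range of $M_K$ are invariant under translation by $\pi\mathbf e_1$, while $u_K$ changes sign. Hence $M_K^*u_K=0$. So $u_K$ solves the unforced equation (1.1) on $[t_{k_0-1},0]$, with filter $M_K+M_K^*$. Its smooth initial value $u_0$ does not depend on $K$. By Theorem 5.1 b) and d),
$$\ell_j(\phi_0)u_K(0)\ge a_j/4\ge2^{-j-2},\qquad k_0\le j\le K.$$

Suppose that the solution $u$ with filter $M$ and initial value $u_0$ were smooth on $[t_{k_0-1},0]$. By Theorem 3.2, $u_K(0)\to u(0)$ in $V^{-\theta_2}$. Then (5.3) gives
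$$2^{-j-2}\le\ell_j(\phi_0)u(0)\le CjR^{-j}\|u(0)\|_1\qquad\text{for all }j\ge k_0,$$
which is impossible. A translation in time completes the proof of Theorem 1.1. ∎

## 7. Summary

We found necessary and sufficient conditions on nonnegative $(\theta,\theta_1,\theta_2)$ for (1.1) to be globally regular for every admissible filter. The counterexamples are unforced, and they use the standard operators $A$ and $N$. Hence the mapping properties assumed in [7] cannot yield global regularity for any further nonnegative parameters.

The same classification holds for the MHD nonlinearities $\bar B_3$ and $\bar B_4$ of [7], with $\chi=0$ and $\chi=1$ respectively. These satisfy the antisymmetry and the symbol bounds used in §3, and the counterexamples embed with zero magnetic field.

We have not treated general manifolds or negative $\theta_1,\theta_2$. We also leave open whether the filter in Theorem 1.1 b) can be chosen positive definite or translation invariant.

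## Appendix A. Some technical tools

### A.1. Small-scale limits on the torus

**Lemma A.1.** *Let $g\in C_c^\infty(\Omega')$ be odd, with $\|g\|_{C^{m_1}}\le1$. Let $j,l\ge k_0/2$ and $t\ge0$, and put $\tilde u=\exp(-tA)P\Sigma_lg$. There is a bounded function $\vartheta$ of $(k_0,t\lambda_l^{2\theta})$, tending to zero as $k_0\to\infty$ and $t\lambda_l^{2\theta}\to0$, for which a) and b) hold.*

*a) The field $\lambda_j^{1-d}(N\tilde u)(\cdot/\lambda_j)-S^{l-j}Jg$ has norm at most $\vartheta R^{-d|j-l|}$. The norm is that of $C^{m+1}(\Omega')$ for $l\ne j$, and that of $C^2(\Omega')$ for $l=j$.*

*b) For fixed $\phi\in\Delta^{m_0}\mathcal D(\Omega')$, with $\vartheta$ depending on $\phi$,*
$$\Big|\ell_j(\phi)\tilde u-\delta_{jl}\int g\cdot\phi\Big|\le\begin{cases}\vartheta R^{-d(l-j)/2},&l\ge j,\\ \vartheta R^{-5\beta(j-l)},&l<j.\end{cases}$$

*c) For every odd field $u$ on $\mathbb T^n$ and every $\lambda\ge1$,*
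$$\|\lambda^{1-d}(Nu)(\cdot/\lambda)\|^2_{H^m(\Omega')}\le C\sum_{i\le m}\lambda^{-2i}\langle\nabla^iu,N\nabla^iu\rangle.$$

*Proof.* a) Let $\lambda=\min\{\lambda_j,\lambda_l\}$ and $\mu=R^{|j-l|}$. Put
$$k_{\lambda,t}(x,y)=\frac2{(2\pi\lambda)^n}\sum_\xi\frac{\exp(-\nu t|\lambda\xi|^{2\theta})}{((\alpha\lambda)^{-2}+|\xi|^2)^{\theta_2}}P_\xi\sin(\xi\cdot x)\sin(\xi\cdot y),$$
where $\lambda\xi$ ranges over the integer vectors with odd first entry. The first field in a) is obtained from $g$ through the kernel $\mu^{1-d}k_{\lambda,t}(x,y/\mu)$ if $l\ge j$, and through $\mu^{1-d}k_{\lambda,t}(x/\mu,y)$ if $l<j$.

Decompose the sum smoothly into dyadic pieces $|\xi|\simeq2^i$, and work on a compact subset of $\{x\ne\pm y\}$. For $i\le0$, the two sine factors make the piece and its derivatives $O(2^{2di})$. For $i>0$, the multiplier satisfies symbol estimates uniformly in $\lambda$ and $t$. Poisson summation then makes the piece and any fixed number of its derivatives $O(2^{-i})$.

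Each piece is a Riemann sum that converges to the corresponding piece of $k$. Thus $k_{\lambda,t}\to k$ smoothly on such compact sets, with uniform bounds. For $l\ne j$, oddness in each variable supplies the further factor $\mu^{-1}$. For $l=j$, apply the Riemann sum argument directly, using that $\hat g$ is uniformly Lipschitz and $|\hat g(\xi)|\lesssim\min\{|\xi|,|\xi|^{-n-3}\}$.

b) By Parseval's identity,
$$|\ell_j(\phi)\tilde u|\lesssim\lambda_l^{\theta_2-n/2}\lambda_j^{-\theta_2-n/2}\sum_{\xi\in\mathbb Z^n}|\hat g(\xi/\lambda_l)||\hat\phi(\xi/\lambda_j)|.$$
For $l\ge j$ this is $O(\mu^{-d})$, since $|\hat g(\xi)|\lesssim|\xi|$. For $l<j$ it is $O(\mu^{-2m_0})$, since $|\hat\phi(\xi)|\lesssim|\xi|^{2m_0}$ and $|\hat g(\xi)|\lesssim(1+|\xi|)^{-m_1}$.

For fixed $l-j$, both the frequency cutoff and the semigroup tend to the identity on the rescaled field $\phi$. The limit of $\ell_j(\phi)\tilde u$ is therefore $\delta_{jl}\int g\cdot\phi$, uniformly in $g$, because the annuli $\lambda_j^{-1}\Omega'$ are disjoint. Since $2m_0>5\beta$, these facts give b).

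c) For frequencies $|\xi|\le\lambda$, use $|\sin(\xi\cdot x/\lambda)|\le|\xi||x|/\lambda$, the Cauchy-Schwarz inequality, and the bound $\sum_{0<|\xi|\le\lambda}|\xi|^{2-2\theta_2}\lesssim\lambda^{2d}$. For higher frequencies use Parseval's identity. ∎

### A.2. Vanishing moments

**Lemma A.2.** *Let $b\in\mathcal D(\Omega')$, and put $j'=j-\lfloor\sqrt j\rfloor$ and $\mu=R^{j-j'}$. For all large $j$ there is $b'\in\mathcal D(\Omega)$ with $\|b'\|_{C^{m+1}}\le\mu^{-d}$ such that, for every real $s$,*
$$\|D_jb-D_{j'}b'\|_s\le C_s\,\mu^{C_s}\lambda_j^{2\theta_2-1-n/2+s}.$$

*Proof.* We have $D_jb=D_{j'}b_\mu$, where $b_\mu=\mu^{2\theta_2-1}b(\mu\cdot)$. Since $b$ is odd, its even moments vanish, and every moment of $b_\mu$ is $O(\mu^{-2d})$.

An odd polynomial field that annihilates $\mathcal D(\Omega)$ is a gradient, so it also annihilates $b_\mu$. Hence, by linear algebra, for each $i$ there is $b'\in\mathcal D(\Omega)$ with the same moments as $b_\mu$ up to order $i$, and with $\|b'\|_{C^i}\le C(i)\mu^{-2d}$. Let $i=i(j)$ tend to infinity so slowly that $C(i)\le\mu^d$.

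For fixed $s$ and large $j$, the Fourier transform of $b_\mu-b'$ is then bounded by $C_s\mu^{C_s}\min\{|\xi|,|\xi|^{-1}\}^{|s|+n}$. Parseval's identity gives the estimate. The finitely many remaining values of $j$ are absorbed into $C_s$. ∎
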